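# Exact equatorial thresholds and improved local models for GHZ states via Möbius inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much white noise makes the $N$-qubit Greenberger–Horne–Zeilinger (GHZ) state Bell local. For every $N\geqslant4$, we prove that the critical visibility under equatorial measurements is exactly $2(2/\pi)^N(1+2^{-N})\zeta(2N)/\zeta(N)$, which is $34/105$ for four parties. The optimal local model is built from the Möbius function, and the matching Bell inequalities from the Liouville function. Under all projective measurements, we show that the critical visibility is asymptotic to $2(2/\pi)^N$. For three parties, we raise the lower bound of Designolle et al. from $0.4637$ to $0.4870$, the known upper bound being $0.49143$. No computer search enters the proofs. The current bipartite bounds, that is, those on the Grothendieck constant of order three, are not improved.

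---

*Introduction.—* Measurements on an entangled state can produce correlations that no local model explains [1], but some noisy entangled states never do so [2]. Locating the transition is hard, because infinitely many measurements must be handled at once. For the two-qubit singlet under projective measurements, the critical visibility is $1/K_G(3)$, where $K_G(3)$ is the Grothendieck constant of order three [3].

Designolle et al. [4] used Frank-Wolfe algorithms to obtain two sets of bounds. Their leading, bipartite result is $1.4367\leqslant K_G(3)\leqslant1.4546$. Computer-assisted work has since narrowed this interval, the record being Pokutta's $1.44434386<K_G(3)<1.44521524$, as reported in [5]. We do not improve on this record. Their multipartite result places the threshold of the three-qubit GHZ state between $0.4637$ and $0.4916$. The upper bound was refined and extended to ten parties in [6]. We know of no later improvement of the lower bound.

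Here we improve the multipartite bounds, see Table I. For four or more parties we solve the equatorial problem exactly, which gives the $N$-party counterpart of Krivine's theorem $K_G(2)=\sqrt2$ [7]. We then extend our local model to all projective measurements. This fixes the asymptotic threshold and shortens the open tripartite interval by a factor of six.

| $N$ | Earlier lower bound | Lower bound, this work | Upper bound, this work | Earlier upper bound [6] |
|:-:|:-:|:-:|:-:|:-:|
| 3 | 0.4637 [4] | **0.4870** | – | 0.49143 |
| 4 | 0.1111 | **0.2446** | **0.32381** | 0.32493 |
| 5 | 0.0588 | **0.1723** | **0.20820** | 0.20872 |
| 6 | 0.0303 | **0.1173** | **0.13295** | 0.13422 |
| 7 | 0.0154 | **0.0781** | **0.08472** | 0.08569 |

**Table I.** Bounds on the GHZ threshold under projective measurements. For $N\geqslant4$, the earlier lower bound shown is the separability threshold $1/(1+2^{N-1})$ [8]. The last column gives the smallest values plotted in [6], reached with 22, 20, 18, 16, and 12 inputs. That reference also treats larger instances with a heuristic oracle. Our upper bounds cannot be lowered by any number of equatorial measurements.

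*Preliminaries.—* Let $N\geqslant3$ parties share the state
$$
v\,|\mathrm{GHZ}_N\rangle\langle\mathrm{GHZ}_N|+(1-v)\frac{\mathbb 1}{2^N},\qquad |\mathrm{GHZ}_N\rangle=\frac{|0\ldots0\rangle+|1\ldots1\rangle}{\sqrt2}.
$$
Party $j$ measures along the unit vector $(r_j\cos\phi_j,\,r_j\sin\phi_j,\,z_j)$, with $r_j\geqslant0$, and obtains $a_j=\pm1$. The measurement is *equatorial* if $z_j=0$. Write $\Phi=\phi_1+\dots+\phi_N$. The output distribution is determined by the correlators of the nonempty subsets $J$ of parties:
$$
\Big\langle\prod_{j\in J}a_j\Big\rangle=v\,[\,|J|\text{ even}\,]\prod_{j\in J}z_j+v\,[\,|J|=N\,]\;r_1\cdots r_N\cos\Phi. \tag{1}
$$
Here a square bracket is 1 if the condition holds and 0 otherwise.

In a local model, the parties share a random variable. Given its value, their outputs are independent, and the mean of each output depends only on that party's measurement.

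**Question 1.** *Up to which visibility does Eq. (1) have a local model, for all equatorial measurements ($v_{XY}^{(N)}$) and for all projective measurements ($v_c^{(N)}$)?*

Clearly $v_c^{(N)}\leqslant v_{XY}^{(N)}$. Throughout, the indices $k,l,n$ run over the **positive odd** integers. We write $\mu$ for the Möbius function and set $\chi(k)=(-1)^{(k-1)/2}$. The Liouville function $\lambda$ is the completely multiplicative function equal to $-1$ on every prime. Define
$$
c_N=2\Big(\frac2\pi\Big)^N,\qquad \Lambda_N=\prod_{p\text{ odd prime}}\frac1{1+p^{-N}}=(1+2^{-N})\frac{\zeta(2N)}{\zeta(N)},\qquad v_N=c_N\Lambda_N .
$$
Expanding the Euler product and its inverse gives
$$
\sum_k\frac{\lambda(k)}{k^N}=\Lambda_N,\qquad \sum_n\frac{|\mu(n)|}{n^N}=\frac1{\Lambda_N}. \tag{2}
$$
The first sum will be the local bound of our Bell inequalities, and the second the normalisation of our local model.

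*Previous works.—* Mermin's inequality [9] gives $v_c^{(3)}\leqslant1/2$, a value lowered in [10, 11, 4, 6]. For general $N$, Żukowski [12] proved $v_{XY}^{(N)}\leqslant c_N$ by bounding the first Fourier coefficient of each party's response. Our inequalities add all higher odd harmonics to his. The bounds of [6] come from facets computed for regular polygons on the equator, one instance at a time.

The certified lower bounds of [13, 4] come from a numerical model for finitely many measurements, converted into one for all measurements at the cost of a shrinking factor per party. Ref. [14] gives numerical estimates without certificates.

We work directly with the continuum and cancel unwanted harmonics by mixing dilated copies of one strategy. This idea is Krivine's [7]. Branciard and Gisin [15] used a similar mixture to simulate GHZ correlations with communication.

*Cancelling harmonics.—* For a measurable $2\pi$-periodic function $f$ with values in $[-1,1]$, set
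$$
\hat f(k)=\frac{\chi(k)}4\int_0^{2\pi}f(\phi)\,e^{-ik\phi}\,d\phi .
$$
The square wave $q_n(\phi)=\chi(n)\operatorname{sign}\cos(n\phi)$ then satisfies $\hat q_n(nl)=1/l$, and $\hat q_n(k)=0$ if $n\nmid k$.

Let the shared angles $\theta_1,\dots,\theta_N$ be uniformly distributed subject to $\sum_j\theta_j=0$ modulo $2\pi$. Any $N-1$ of them are independent. If $f_j(\phi+\pi)=-f_j(\phi)$ for all $j$, the convolution theorem gives
$$
\mathbb E\prod_jf_j(\phi_j-\theta_j)=c_N\operatorname{Re}\sum_k\chi(k)^Ne^{ik\Phi}\prod_j\hat f_j(k). \tag{3}
$$
This holds for every $\Phi$, since the convolution is continuous and the series converges absolutely. For square waves we obtain
$$
\sum_n\frac{\mu(n)}{n^N}\,\mathbb E\prod_jq_n(\phi_j-\theta_j)=c_N\sum_k\frac{\chi(k)^N}{k^N}\cos(k\Phi)\sum_{n\mid k}\mu(n)=c_N\cos\Phi, \tag{4}
$$
because $\sum_{n\mid k}\mu(n)=0$ for $k>1$.

*Lower bounds.—* Let the parties share the angles $\theta_j$ and an integer $n$ drawn with probability $\Lambda_N|\mu(n)|n^{-N}$. These probabilities sum to one by Eq. (2). Party $j$ outputs $q_n(\phi_j-\theta_j)$, and the first party also multiplies its output by $\mu(n)$. The correlators of proper subsets vanish by independence, and the full correlator is $v_N\cos\Phi$ by Eq. (4). Hence
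$$
v_{XY}^{(N)}\geqslant v_N\qquad(N\geqslant3). \tag{5}
$$

For arbitrary projective measurements, take $v=v_N/(1+v_N)$, so that $v/v_N+v=1$. With probability $v/v_N$, the parties run the model above, with the mean of output $j$ multiplied by $r_j$. With probability $v$, they share an unbiased sign $s$ and give outputs of mean $sz_j$. The two cases produce the two terms of Eq. (1), so
$$
v_c^{(N)}\geqslant\frac{v_N}{1+v_N}\qquad(N\geqslant3). \tag{6}
$$

*Upper bound.—* The model behind Eq. (5) is optimal because of the following inequality, proved in Appendix A.

**Lemma 1.** *For $N\geqslant4$ and all measurable $2\pi$-periodic functions $f_1,\dots,f_N$ with values in $[-1,1]$,*
$$
\mathcal B:=\operatorname{Re}\sum_k\lambda(k)\prod_{j=1}^N\hat f_j(k)\leqslant\Lambda_N .
$$

To obtain a Bell inequality with $m\geqslant2$ inputs, consider a deterministic strategy $a_j(x)=\pm1$, with $x=0,\dots,m-1$. Let $f_j$ equal $a_j(x)$ on the arc of length $\pi/m$ centred at $\pi x/m$, and $-a_j(x)$ on the opposite arc. Then
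$$
\hat f_j(k)=\frac{\chi(k)}k\sin\frac{k\pi}{2m}\,\sum_{x=0}^{m-1}a_j(x)\,e^{-ik\pi x/m}.
$$
Lemma 1 and convexity show that all local correlations obey
$$
\sum_{\vec x}M_{\vec x}\,\langle a_1\cdots a_N\rangle_{\vec x}\leqslant\Lambda_N,\qquad M_{\vec x}=\sum_k\lambda(k)\Big(\frac{\chi(k)}k\sin\frac{k\pi}{2m}\Big)^N\cos(k\Phi_{\vec x}), \tag{7}
$$
where $\Phi_{\vec x}=\pi(x_1+\dots+x_N)/m$.

Equatorial measurements at the angles $\pi x/m$ give the correlators $v\cos\Phi_{\vec x}$. The sum $\sum_{\vec x}\cos(k\Phi_{\vec x})\cos\Phi_{\vec x}$ equals $m^N/2$ if $k\equiv\pm1$ modulo $2m$, and vanishes otherwise. The quantum value in Eq. (7) is therefore at least
$$
\frac v2\Big(m\sin\frac\pi{2m}\Big)^N\Big(1-\sum_{k\geqslant2m-1}k^{-N}\Big),
$$
which tends to $v/c_N$ as $m\to\infty$. Every $v>v_N$ thus violates Eq. (7) for some finite $m$. Together with Eq. (5), this proves
$$
\boxed{\;v_c^{(N)}\leqslant v_{XY}^{(N)}=2\Big(\frac2\pi\Big)^N(1+2^{-N})\frac{\zeta(2N)}{\zeta(N)}\qquad(N\geqslant4).\;} \tag{8}
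$$

*Tripartite case.—* For $N=3$, Eq. (5) reads
$$
v_{XY}^{(3)}\geqslant\frac{2\pi^3}{105\,\zeta(3)}\approx0.49132 .
$$
Eq. (6) loses much of this visibility, because it spends separate rounds on the correlators $vz_iz_j$. Almost all of that loss can be avoided.

A party measuring at latitude $\alpha$ can evaluate its square wave at both $\phi+\alpha$ and $\phi-\alpha$. Averaging the two values multiplies the $k$th harmonic by $\cos k\alpha$, whatever $n$ is. The cancellation in Eq. (4) survives, and the required factor $r=\cos\alpha$ appears. When the two values disagree, their average is zero, and the party is free to use its output to build the two-body correlators.

Appendix B shows how to obtain exactly $vz_iz_j$ in this way, with less than one percent of the rounds set aside. The result is
$$
\boxed{\;v_c^{(3)}>0.4870.\;} \tag{9}
$$

*Observations.—* First, since $\Lambda_N=1-O(3^{-N})$, Eqs. (6) and (8) give
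$$
v_c^{(N)}=2\Big(\frac2\pi\Big)^N\Big[1-O\big((2/\pi)^N\big)\Big].
$$
Żukowski's bound is thus never tight for $N\geqslant4$. It is nevertheless asymptotically optimal among all Bell inequalities and all projective measurements.

Second, by separation from the local polytope, Eq. (8) says that for $N\geqslant4$ the smallest constant $K$ such that
$$
\max_{u_j(x)\in\mathbb C,\ |u_j(x)|=1}\Big|\sum_{\vec x}M_{\vec x}\prod_ju_j(x_j)\Big|\leqslant K\max_{a_j(x)=\pm1}\sum_{\vec x}M_{\vec x}\prod_ja_j(x_j)
$$
for all real tensors $M$ of order $N$ is $1/v_N$. For $N=2$, the corresponding constant is $K_G(2)=\sqrt2$. For even $N\geqslant4$ it is rational: for instance, $v_4=34/105$ and $v_6=1382/10395$.

Third, we do not claim Lemma 1 for $N=3$. With $f_2=f_3=q_1$, it would force $\sum_k\lambda(k)k^{-2}\sin kx\geqslant0$ on $[0,\pi]$. Conrey [16] showed that nonnegativity on $[0,\pi/2]$ of the analogous sum over all positive integers implies the Riemann hypothesis.

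*Conclusion.—* A mixture of square waves with Möbius weights is an optimal local model for equatorial measurements on GHZ states of four or more qubits. Its extension to the whole Bloch sphere is asymptotically optimal, and for three qubits it comes within $0.0045$ of the upper bound of [6]. It remains open whether $v_{XY}^{(3)}=v_3$, and whether $v_c^{(N)}<v_{XY}^{(N)}$ for some $N\geqslant3$. The W state, also studied in [4], is not covered by our construction.

## Appendix A: The local bound

This appendix proves Lemma 1. A strategy violating the inequality would have to be close to a square wave, and near a square wave the loss in the dominant harmonic exceeds the possible gain in all the others.

### 1. Stability of square waves

**Lemma 2.** *Let $|f|\leqslant1$ and $\hat f(n)=1-\delta$, with $0\leqslant\delta\leqslant0.1$. Then $D=\hat q_n-\hat f$ satisfies*
$$
|D(nl)|\leqslant l\delta\quad\text{for all }l,\qquad |D(k)|\leqslant2.01\sqrt\delta\quad\text{for all }k .
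$$

*Proof.* Write $q_n-f=\xi q_n$, where $0\leqslant\xi\leqslant2$. Then
$$
D(nl)=\frac14\int\xi(\phi)\operatorname{sign}(\cos n\phi)\,\chi(l)\,e^{-iln\phi}\,d\phi .
$$
The real part of $D(n)=\delta$ gives $\frac14\int\xi\,|\cos n\phi|\,d\phi=\delta$. For every real $\psi$,
$$
|\chi(l)e^{-il\psi}-e^{-i\psi}|=\big|(-e^{-2i\psi})^{(l-1)/2}-1\big|\leqslant\tfrac{l-1}2\,|1+e^{-2i\psi}|=(l-1)|\cos\psi| .
$$
Hence $|D(nl)-D(n)|\leqslant(l-1)\delta$, which gives the first bound.

If $\delta=0$, then $\xi=0$ almost everywhere and the second bound is trivial. Otherwise, define $\tau\in(0,\pi/2)$ by $2(1-\cos\tau)=\delta$. Integrating the inequality $\xi\,(\sin\tau-|\cos n\phi|)\leqslant2\max(0,\sin\tau-|\cos n\phi|)$ yields
$$
\frac{\sin\tau}4\int\xi\,d\phi-\delta\leqslant2\tau\sin\tau-2(1-\cos\tau).
$$
Thus $|D(k)|\leqslant\frac14\int\xi\,d\phi\leqslant2\tau=4\arcsin(\sqrt\delta/2)$. The ratio of the last expression to $\sqrt\delta$ increases with $\delta$ and is below $2.01$ at $\delta=0.1$. ∎

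### 2. A dominant harmonic

Suppose, for a contradiction, that $\mathcal B>\Lambda_N$. Note that $\Lambda_N\geqslant\Lambda_4=17\pi^4/1680>0.985$. Set
$$
G(k)=\prod_j\hat f_j(k),\qquad u(k)=\frac1N\sum_j|\hat f_j(k)|^2,\qquad y_k=|G(k)|^{2/N}.
$$
We have $|\hat f_j(k)|\leqslant\frac14\int|\cos\phi|\,d\phi=1$, and Parseval's identity gives $\sum_ku(k)\leqslant\pi^2/8$. The arithmetic–geometric mean (AM–GM) inequality gives $y_k\leqslant u(k)$. Since $N\geqslant4$, we also have $|G(k)|\leqslant y_k^2$.

Choose $n$ maximising $y_n$, and write $y=y_n$ and $R=|G(n)|$. From $0.985<\sum_ky_k^2\leqslant y\pi^2/8$ we get $y>0.79$. Moreover,
$$
0.985<R+\Big(\frac{\pi^2}8-y\Big)^2\leqslant y^2+\Big(\frac{\pi^2}8-y\Big)^2 .
$$
The right-hand side increases for $y\geqslant0.79$ and is below $0.983$ at $y=0.95$. Hence $y>0.95$, and the first inequality then gives $R>0.985-0.081=0.904$.

Translate each $f_j$ so that $\hat f_j(n)=1-\delta_j$ is real and positive, keeping the same symbols for the translated functions. The original value of the functional becomes
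$$
\mathcal B=\operatorname{Re}\sum_k\lambda(k)\,e^{ik\beta}G(k) \tag{A1}
$$
for some real $\beta$.

Each $\delta_j$ is at most $1-R<0.1$, so Lemma 2 applies. Define $t\geqslant0$ by $Nt^2=\sum_j\delta_j$. Then $Nt^2\leqslant-\ln R<0.101$, so
$$
t<0.16,\qquad 1-R\geqslant1-e^{-Nt^2}\geqslant0.94\,Nt^2. \tag{A2}
$$
Let $\bar D(k)=\frac1N\sum_j|\hat q_n(k)-\hat f_j(k)|$. Lemma 2 and the concavity of the square root give
$$
\bar D(nl)\leqslant lt^2,\qquad \bar D(k)\leqslant2.01\,t. \tag{A3}
$$

### 3. The other harmonics

We claim that
$$
E:=\sum_{k\neq n}\big|G(k)-\hat q_n(k)^N\big|\leqslant0.87\,Nt^2. \tag{A4}
$$
This is immediate if $t=0$. Otherwise, let $L$ be the largest odd integer not exceeding $1/t$. Then $b=(L+1)t$ lies in $[0.84,1.16]$. We split the sum into two parts.

*Low multiples of $n$.* Let $k=nl$ with $3\leqslant l\leqslant L$. Expanding the product around $\hat q_n(k)=1/l$ and applying AM–GM gives
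$$
|G(k)-l^{-N}|\leqslant\Big(\frac1l+lt^2\Big)^N-\frac1{l^N}\leqslant\frac N4\Big[\Big(\frac1l+lt^2\Big)^4-\frac1{l^4}\Big]\leqslant\frac N4\Big[\frac{4t^2}{l^2}+11t^4\Big].
$$
The second step uses $1/l+lt^2<1$ and $x^{N-1}\leqslant x^3$ on $[0,1]$. The third uses $lt\leqslant1$. There are at most $1/(2t)$ such terms, so they contribute at most
$$
Nt^2\Big(\frac{\pi^2}8-1+\frac{11}8t\Big)\leqslant0.454\,Nt^2 .
$$

*Remaining harmonics.* Let $\mathcal T$ be the set of all other $k\neq n$. On this set, $\hat q_n(k)+\bar D(k)\leqslant2.51\,t$. Indeed, Eq. (A3) bounds this quantity by

- $2.01\,t$ if $n\nmid k$;
- $1/l+lt^2\leqslant2.5\,t$ if $k=nl$ with $1<lt\leqslant2$;
- $t/2+2.01\,t$ if $k=nl$ with $lt>2$.

For $k\in\mathcal T$, AM–GM and Cauchy–Schwarz therefore give
$$
|G(k)|\leqslant\Big(\frac1N\sum_j|\hat f_j(k)|\Big)^4\leqslant(2.51\,t)^2\,u(k).
$$
For $1\leqslant l\leqslant L$, we have $u(nl)\geqslant l^{-2}-2\bar D(nl)/l\geqslant l^{-2}-2t^2$. Since $\sum_ll^{-2}=\pi^2/8$, the Parseval bound leaves
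$$
\sum_{k\in\mathcal T}u(k)\leqslant\sum_{l>L}\frac1{l^2}+(L+1)t^2\leqslant\Big(\frac1{2b}+b\Big)t\leqslant1.6\,t .
$$
Here we used $\sum_{l>L}l^{-s}\leqslant\frac12\int_{L+1}^\infty x^{-s}dx$, which follows from convexity. The same estimate gives
$$
\sum_{k\in\mathcal T}\hat q_n(k)^N\leqslant\sum_{l>L}\frac1{l^4}\leqslant\frac{t^3}{6b^3}\leqslant0.29\,t^3 .
$$
The set $\mathcal T$ thus contributes at most $(2.51^2\times1.6+0.29)\,t^3\leqslant1.66\,t^2\leqslant0.415\,Nt^2$. Adding the two parts proves Eq. (A4).

### 4. Proof of Lemma 1

In Eq. (A1), replace $G(k)$ by $\hat q_n(k)^N$ for all $k\neq n$, at a cost of at most $E$. Set $\omega=n\beta$ if $\lambda(n)=1$, and $\omega=n\beta+\pi$ otherwise. Since $\lambda(nl)=\lambda(n)\lambda(l)$ and $l$ is odd,
$$
\mathcal B\leqslant R\cos\omega+\sum_{l\geqslant3}\frac{\lambda(l)}{l^N}\cos(l\omega)+E .
$$
Using $1-\cos l\omega\leqslant l^2(1-\cos\omega)$ and Eq. (2), we obtain
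$$
\mathcal B\leqslant\Lambda_N-(1-R)+E-(1-\cos\omega)\Big(R-\sum_{l\geqslant3}l^{2-N}\Big).
$$
The last bracket is positive, because the sum is at most $\pi^2/8-1<R$. Eqs. (A2) and (A4) give $E\leqslant1-R$. Hence $\mathcal B\leqslant\Lambda_N$, which is the desired contradiction. ∎

## Appendix B: Tripartite model

This appendix proves Eq. (9). A party with $z<0$ can simulate the opposite direction and flip its output. We may therefore write $z=\sin\alpha$ and $r=\cos\alpha$, with $0\leqslant\alpha\leqslant\pi/2$. Let $\kappa=1/\sqrt2$.

### 1. Responses away from the equator

Define
$$
f_{n,\alpha}(\phi)=\begin{cases}\frac12\big[q_n(\phi+\alpha)+q_n(\phi-\alpha)\big],&\alpha\leqslant\pi/4,\\[3pt] \sqrt2\,\cos\alpha\;f_{n,\pi/4}(\phi),&\alpha>\pi/4.\end{cases}
$$
Then $\hat f_{n,\alpha}(k)=\nu_\alpha(k)\,\hat q_n(k)$, where $\nu_\alpha(k)$ is $\cos k\alpha$ in the first case and $\sqrt2\cos\alpha\cos(k\pi/4)$ in the second. This multiplier does not depend on $n$, and $\nu_\alpha(1)=r$. The computation in Eq. (4) therefore gives
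$$
\sum_n\frac{\mu(n)}{n^3}\,\mathbb E\prod_{j=1}^3f_{n,\alpha_j}(\phi_j-\theta_j)=c_3\,r_1r_2r_3\cos\Phi. \tag{B1}
$$

Let $\sigma_n(\alpha)$ be the average of $1-|f_{n,\alpha}|$ over a period. For $\alpha\leqslant\pi/4$, it is the fraction of the circle on which the two shifted waves disagree:
$$
\sigma_n(\alpha)=\frac2\pi\operatorname{dist}(n\alpha,\pi\mathbb Z). \tag{B2}
$$
In particular, $\sigma_n(\pi/4)=1/2$ for every odd $n$. For $\alpha\geqslant\pi/4$, it follows that
$$
\sigma_n(\alpha)=1-\kappa r\geqslant\kappa z, \tag{B3}
$$
since $r+z\leqslant\sqrt2$.

### 2. The model

Introduce the nonnegative function
$$
d(\alpha)=\begin{cases}\kappa\sin\alpha-2\alpha/\pi,&\alpha\leqslant\pi/4,\\ 0,&\alpha>\pi/4,\end{cases}
$$
and the constants $\gamma_n=\sin(\pi/n)/d(\pi/n)$ for $n=5,7$. Their values are $\gamma_5\approx37.6136$ and $\gamma_7\approx20.5751$.

The parties share one of the branches in Table II, drawn with probability equal to its weight divided by
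$$
Z=\frac1{\Lambda_3}+w_++3w_- .
$$
The positive numbers $w_\pm$ are fixed below.

They also share the angles $\theta_j$ and, independently of these, three signs $s_j$. The signs are either *aligned*, that is, equal and unbiased, or *frustrated*, that is, uniform over the six non-constant patterns. For $i\neq j$, the mean of $s_is_j$ is $1$ in the first case and $-1/3$ in the second. In both cases, a product of an odd number of signs has mean zero.

| Branch | Weight | Signs | Profile |
|:-:|:-:|:-:|:-:|
| $n=1$ | $1$ | aligned | $h_1=\kappa z-d$ |
| $n=3$ | $3^{-3}$ | aligned | $h_3=\kappa z+17d$ |
| $n=5,7$ | $n^{-3}$ | frustrated | $h_n=\kappa(\gamma_nd-z)$ |
| squarefree $n>7$ | $n^{-3}$ | aligned | $h_n=0$ |
| $+$ | $w_+$ | aligned | $h_+=z+22d$ |
| $-$ | $3w_-$ | frustrated | $h_-=66d-z$ |

**Table II.** Branches of the tripartite model. The profiles are functions of the latitude $\alpha$.

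Let $\eta\in(0,1]$ be a further constant. In the branches $\pm$, party $j$ gives an output of mean $\eta s_jh_\pm(\alpha_j)$. In branch $n$, it gives an output of mean
$$
\mu(n)\,f_{n,\alpha_j}(\phi_j-\theta_j)+\eta\,s_j\,\frac{h_n(\alpha_j)}{\sigma_n(\alpha_j)}\Big(1-\big|f_{n,\alpha_j}(\phi_j-\theta_j)\big|\Big), \tag{B4}
$$
where the second term is omitted if $\sigma_n(\alpha_j)=0$.

### 3. Validity of the responses

These means lie in $[-1,1]$ provided that $|h_n|\leqslant\sigma_n$ and $|h_\pm|\leqslant1$. For $\alpha\geqslant\pi/4$, we have $d=0$, so both conditions follow from Eq. (B3) and $z\leqslant1$.

On $[0,\pi/4]$, every profile has the form $P\sin\alpha-Q\alpha$ with $P\geqslant0$, and is therefore concave. We check the profiles in turn, using Eq. (B2).

*Branch 1.* Here $h_1=2\alpha/\pi=\sigma_1$.

*Branch 3.* The profile is nonnegative, with $h_3(0)=0$ and $h_3(\pi/4)=1/2$. Its end slopes satisfy
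$$
h_3'(0)=18\kappa-\frac{34}\pi<1.906<\frac6\pi,\qquad h_3'(\pi/4)=9-\frac{34}\pi>-\frac6\pi .
$$
A concave function lies below its tangents, so $h_3\leqslant\min(6\alpha/\pi,\,2-6\alpha/\pi)=\sigma_3$.

*Branches 5 and 7.* The profile $h_n$ vanishes at $0$ and at $\pi/n$. Its slopes at these points are approximately $1.17$ and $-2.29$ for $n=5$, and $0.32$ and $-0.63$ for $n=7$. All are smaller than $2n/\pi$ in absolute value, so $0\leqslant h_n\leqslant\sigma_n$ on $[0,\pi/n]$.

On $[\pi/n,\pi/4]$, the function $-h_n$ is nonnegative and convex, while $\sigma_n$ is concave. Both take the values $0$ and $1/2$ at the two endpoints. Hence $|h_n|\leqslant\sigma_n$ there too.

*Branches $\pm$.* Both profiles are at least $-z\geqslant-1$. For $0<Q<P$, the maximum of $P\sin\alpha-Q\alpha$ on $[0,\pi/2]$ is $\sqrt{P^2-Q^2}-Q\arccos(Q/P)$. This is below $0.96$ for $(P,Q)=(22\kappa+1,\,44/\pi)$, and below $0.98$ for $(P,Q)=(66\kappa-1,\,132/\pi)$.

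### 4. Correlators

As a function of $\theta_j$, the first term of Eq. (B4) changes sign under a shift by $\pi$. The second term is unchanged by this shift and has average $\eta s_jh_n(\alpha_j)$. Since $s_j$ is unbiased, all one-body correlators vanish.

In the three-body correlator, every term with one or three signs $s_j$ has mean zero. A term with two signs contains the first term of Eq. (B4) for exactly one party. Shifting that party's angle and one other angle by $\pi$ preserves the distribution and negates the term, so it also has mean zero. Only the term without signs remains. By Eq. (B1) and $\mu(n)^3=\mu(n)$,
$$
\langle a_1a_2a_3\rangle=\frac{c_3}Z\,r_1r_2r_3\cos\Phi. \tag{B5}
$$

Any two of the angles are independent. For $i\neq j$, we therefore have $\langle a_ia_j\rangle=\eta^2\,\mathcal K(\alpha_i,\alpha_j)/Z$, where
$$
\mathcal K=h_1\otimes h_1+\frac{h_3\otimes h_3}{27}-\frac{h_5\otimes h_5}{375}-\frac{h_7\otimes h_7}{1029}+w_+\,h_+\otimes h_+-w_-\,h_-\otimes h_- .
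$$
All profiles lie in the span of $z$ and $d$. Expanding gives
$$
\begin{aligned}
\mathcal K={}&(A+w_+-w_-)\,z\otimes z\\
&+(22w_++66w_--B)\,(z\otimes d+d\otimes z)\\
&+(C+484w_+-4356w_-)\,d\otimes d,
\end{aligned}
$$
with
$$
\begin{aligned}
A&=\frac{14}{27}-\frac1{750}-\frac1{2058}\approx0.516699,\\
B&=\frac{10\kappa}{27}-\frac{\gamma_5}{750}-\frac{\gamma_7}{2058}\approx0.201742,\\
C&=\frac{316}{27}-\frac{\gamma_5^2}{750}-\frac{\gamma_7^2}{2058}\approx9.6116 .
\end{aligned}
$$
The terms containing $d$ cancel exactly for
$$
w_+=\frac{66B-C}{1936}\approx0.001913,\qquad w_-=\frac{22B+C}{5808}\approx0.002419,
$$
and both weights are positive.

The remaining coefficient satisfies $A+w_+-w_->0.5161$, whereas $c_3=16/\pi^3\approx0.516025$. We may thus take $\eta^2=c_3/(A+w_+-w_-)<1$, which gives
$$
\langle a_ia_j\rangle=\frac{c_3}Z\,z_iz_j. \tag{B6}
$$

Eqs. (B5) and (B6), together with the vanishing one-body correlators, reproduce Eq. (1) at the visibility $v=c_3/Z$. Finally, $1/\Lambda_3=8\zeta(3)/[9\zeta(6)]\approx1.050280$, so $Z<1.0595$ and
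$$
v_c^{(3)}\geqslant\frac{c_3}Z>\frac{0.51602}{1.0595}>0.4870 . \qquad\blacksquare
$$
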